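\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Hm}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The slit eigenfunction and a Minkowski type problem]{An explicit eigenfunction for the slit, and regularity in a Minkowski type problem for all $n$ and $p$}
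\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akman, Lewis, and Vogel showed that for $p>n-1$ the positive solution of an equation of $p$-Laplace type which vanishes on a ray in $\R^n$ is homogeneous of degree $1-(n-1)/p$. They also estimated, up to constants, the rate at which the degrees of nearby cones approach this value. We find the solution in closed form and determine the exact asymptotic constant. We then prove that solutions of the associated Minkowski problem are regular for all $n\ge2$ and $1<p<\infty$. This answers their question about the case $n\ge4$, $p>2$, which was open even for the $p$-Laplacian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $n\ge2$ and $0<\alpha\le\pi$ consider the cone
\[
K(\alpha)=\{x\in\R^n:\ x_1>|x|\cos\alpha\}.
\]
In particular $K(\pi)$ is the complement of a ray, which we call the slit. A positive $p$-harmonic function in $K(\alpha)$ with zero boundary values is homogeneous, and its degree is the eigenvalue of a nonlinear problem on a spherical cap. Such solutions were constructed by Krol' and Maz'ya \cite{KM} and by Tolksdorf \cite{To}; see also \cite{PV,GV}. Krol' \cite{K} found them explicitly in the plane. The behavior of the degree as $\alpha\to\pi$ was studied in \cite{KM} for $p\le n-1$. For $p>n-1$ it was studied by Akman, Lewis, and Vogel \cite{ALV1,ALV}, and we work in their setting.

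Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and let $\Hm^k$ be $k$-dimensional Hausdorff measure, normalized to agree with surface measure. Fix $1<p<\infty$ and a function $f:\R^n\to[0,\infty)$, of class $C^2$ off the origin, such that
\begin{equation}\label{f}
\begin{aligned}
&(a)\quad f(t\eta)=t^pf(\eta)\quad\text{for }t>0,\\
&(b)\quad a_1^{-1}|\eta|^{p-2}|\xi|^2\le\ip{D^2f(\eta)\xi}{\xi}\le a_1|\eta|^{p-2}|\xi|^2\quad\text{for }\eta\ne0,\\
&(c)\quad D^2f\text{ is Lipschitz with constant $a_2$ on }\{1/2\le|\eta|\le2\}.
\end{aligned}
\end{equation}
Put $\A=\nabla f$. Weak solutions in $W^{1,p}_{\rm loc}$ of $\nabla\cdot\A(\nabla u)=0$ are called $\A$-harmonic. The choice $f=|\eta|^p$ gives the $p$-Laplace equation. We call $n,p,a_1,a_2$ the data. When $p>n-1$ we write
\[
\la_0=1-\frac{n-1}{p},\qquad \theta=\frac{p+1-n}{p-1}.
\]

\begin{theorem}[{\cite[Theorem A]{ALV}}]\label{old}
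Let $p>n-1$ and $0<\alpha\le\pi$. There is exactly one positive $\A$-harmonic function $u(\cdot,\alpha)$ in $K(\alpha)$ with continuous boundary value zero and $u(e_1,\alpha)=1$. It is homogeneous of a degree $\la(\alpha)$ which decreases strictly with $\alpha$. Moreover $\la(\pi)=\la_0$, and $(\la(\alpha)-\la_0)/(\pi-\alpha)^\theta$ stays between two positive constants as $\alpha\to\pi$.
\end{theorem}

Our first theorem identifies $u(\cdot,\pi)$ and shows that this ratio converges. Let $h$ be the support function of the convex body $D=\{\eta:f(\eta)\le\eta_1\}$, that is,
\begin{equation}\label{h}
h(x)=\max\{\ip x\eta:\ f(\eta)\le\eta_1\}.
\end{equation}
On $\R^{n-1}$ put $f_0(\zeta)=f(0,\zeta)$ and $F=(f_0^*)^{\la_0}$, where $f_0^*$ is the Legendre transform of $f_0$. Let $G$ be the continuous function on $\R^{n-1}$ which vanishes on the closed unit ball, is $\nabla f_0$-harmonic outside it, and satisfies $G/F\to1$ at infinity. It is unique by the comparison principle, and it is constructed in Lemma \ref{inner}.

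\begin{mytheorem}\label{A}
Let $n\ge2$ and $p>n-1$.
\begin{enumerate}
\item[$(a)$] The function $u_0=h^{\la_0}$ is positive and $\A$-harmonic in $K(\pi)$ and vanishes continuously on the slit. For this it suffices that $f$ be strictly convex, $C^1$, and homogeneous of degree $p$. Under \eqref{f} it follows that $u(\cdot,\pi)=u_0/u_0(e_1)$.
\item[$(b)$] Under \eqref{f},
\begin{equation}\label{limit}
\lim_{\alpha\to\pi}\frac{\la(\alpha)-\la_0}{(\pi-\alpha)^\theta}
=\frac{\int_{\Sp^{n-2}}f_0(\nabla G)\,d\Hm^{n-2}}{p\,\la_0^p\int_{\Sp^{n-1}}h^{-n}h_{x_1}^2\,d\Hm^{n-1}}\in(0,\infty).
\end{equation}
For the $p$-Laplace equation the limit equals
\begin{equation}\label{beta}
\frac{2(n-1)(p-1)}{p^{2+\theta}\,\mathrm B\big(\frac\theta2,\frac{n+1}2\big)},
\end{equation}
where $\mathrm B$ is Euler's Beta function.
\end{enumerate}
\end{mytheorem}

\begin{remark}
For $f=|\eta|^p$, and $\vartheta$ the angle between $x$ and $e_1$,
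\[
h(x)=|x|\max_{|\beta|\le\pi/2}(\cos\beta)^{1/(p-1)}\cos(\vartheta-\beta).
\]
This does not involve $n$. So in every dimension $u_0$ is the $\theta$-th power of Krol's planar solution, rotated about the $x_1$ axis. When $n=2$ the constant \eqref{beta} is $4(p-1)/(\pi p^3)$, in agreement with Krol's formula \cite[(1.4)]{ALV}.
\end{remark}

We turn to the Minkowski problem. Let $E$ be a convex body, that is, a compact convex set with interior points, and let $\mathbf g$ be its Gauss map. Let $U$ be positive and $\A$-harmonic in $\R^n\setminus E$, with continuous boundary value zero. Then $\nabla U$ has nontangential limits almost everywhere on $\partial E$. Given a function $\Theta$ on the sphere, we consider the equation
\begin{equation}\label{mink}
\int_{\mathbf g^{-1}(Z)}f(\nabla U)\,d\Hm^{n-1}=\int_Z\Theta\,d\Hm^{n-1}\quad\text{for all Borel sets }Z\subset\Sp^{n-1}.
\end{equation}
For $p\ge n$ one takes $U$ to be the Green's function with pole at infinity. For $p<n$ one takes $1-U$ to be the capacitary function for the integrand $f(-\eta)$, which also satisfies \eqref{f}. Suppose $\Theta>0$ is integrable and has centroid zero. Then \eqref{mink} has a solution $E$, unique up to translation, by \cite{AGHLV} for $p<n$ and \cite{ALSV} for $p\ge n$. When $p=n-1$ one prescribes the capacity of $E$ and allows a constant factor in front of $\Theta$.

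\begin{mytheorem}\label{B}
Let $n\ge2$ and $1<p<\infty$. Let $f$ satisfy \eqref{f}, and let $E,U,\Theta$ satisfy \eqref{mink}.
\begin{enumerate}
\item[$(a)$] If $0<\inf\Theta\le\sup\Theta<\infty$, then $E$ is strictly convex and $\partial E$ is of class $C^{1,\ep}$. If $\bar B(0,1)\subset E\subset\bar B(0,R)$, then $\ep$ and the $C^{1,\ep}$ norm are controlled by the data, $R$, and $\sup\Theta/\inf\Theta$.
\item[$(b)$] Let $m\ge0$ be an integer and $0<\gamma<1$. If $0<\Theta\in C^{m,\gamma}(\Sp^{n-1})$ and $f\in C^{m+1,\gamma}(\R^n\setminus\{0\})$, then $\partial E$ is of class $C^{m+2,\gamma}$ and has positive curvature.
\end{enumerate}
\end{mytheorem}

\begin{remark}
Regularity was proved by Jerison \cite{J} for Laplace's equation and in \cite{CNSXYZ} for the $p$-Laplace equation with $1<p<2$. The best earlier result we know of is \cite[Theorem B]{ALV}. It requires $n\le3$ or $p\le2$, and one more derivative of $f$ when $m\ge1$. The case $n\ge4$, $p>2$ is posed as an open question in \cite[section 6]{ALV}.
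\end{remark}

\subsection{Outline of the proofs of Theorems \ref{A} and \ref{B}}
Part $(a)$ of Theorem \ref{A} is a short computation. For part $(b)$ we use an identity of Rellich type, as is done in \cite{ALV}, but we apply it directly in $K(\alpha)$. One side of the identity is evaluated by part $(a)$. The other is evaluated by a blow-up at the scale of the thin cone.

Locally, \eqref{mink} is a Monge--Amp\`ere equation with right side comparable to $|\nabla U|^p$. The proofs in \cite{J,CNSXYZ,ALV} rest on a weighted doubling inequality for this density which is valid for every convex body. An example in \cite[section 6]{ALV} indicates that no such inequality is available when $n\ge4$ and $p>2$. We therefore use the equation first, to show that $\partial E$ is $C^1$.

If $\partial E$ has a singular point, it has one which is an extreme point of $E$. Let $k+1$ be the dimension of the normal cone there, and let $\la$ be the degree of the homogeneous solution outside the tangent cone. We widen a small centered section by a factor $L$ in the $k$ singular directions. By convexity its Monge--Amp\`ere mass grows by a bounded factor. By the behavior of $U$ it grows at least like $L^{k+(\la-1)p}$. This is a contradiction, because $\la>1-k/p$. Once $\partial E$ is $C^1$, ordinary doubling holds on all sections and Caffarelli's theory applies.

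Section \ref{s2} lists the known estimates that we need, and Theorem \ref{A} is proved in section \ref{s3}. Section \ref{s4} relates the growth of $U$ to the tangent cones of $E$. Theorem \ref{B} is proved in section \ref{s5}, and section \ref{s6} contains closing remarks.

\section{Basic estimates for $\A$-harmonic functions}\label{s2}

From now on $d=n-1$ and $p'=p/(p-1)$. Unless otherwise stated, $c\ge1$ is a constant depending only on the data, which may change from line to line. We write $a\approx b$ if $b/c\le a\le cb$. The Lebesgue measure of a set $A$ is $|A|$.

We freely use the comparison principle, Harnack's inequality, solvability of the Dirichlet problem in Lipschitz domains, and interior H\"older estimates for the gradient; see \cite{HKM} and \cite[section 2]{ALV}. By \cite{Li}, the gradient estimates hold up to a $C^{1,\ep}$ portion of the boundary on which the solution vanishes. Where its gradient is nonzero, an $\A$-harmonic function $v$ is $C^2$ and satisfies
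\begin{equation}\label{nondiv}
\sum_{i,j}f_{\eta_i\eta_j}(\nabla v)\,v_{x_ix_j}=0.
\end{equation}

The first lemma is due to Lewis and Nystr\"om \cite{LN1,LN2} for the $p$-Laplacian. It was extended to \eqref{f} in \cite[section 10]{AGHLV} and \cite[section 8]{ALSV}.

\begin{lemma}\label{bdry}
Let $E$ be closed and convex, let $w\in\partial E$, and suppose that $\partial E$ is a Lipschitz graph in $B(w,4\rho)$. Let $v,\tilde v$ be continuous in $B(w,4\rho)$, zero on $E$, and positive and $\A$-harmonic off $E$. Put $M(r)=\max_{\bar B(w,r)}v$. There are $c$ and $\sigma>0$, depending only on the data and the Lipschitz constant, such that the following hold for $0<r\le\rho/c$.
\begin{enumerate}
\item[$(a)$] If $X\in B(w,2r)$ and $\operatorname{dist}(X,E)\ge r/2$, then $M(2r)\le c\,v(X)$. Also $|v(X)-v(Y)|\le c(|X-Y|/r)^\sigma M(2r)$ for $X,Y\in B(w,r)$.
\item[$(b)$] For $X,Y\in B(w,\rho/c)\setminus E$,
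\[
\Big|\frac{v(X)}{\tilde v(X)}-\frac{v(Y)}{\tilde v(Y)}\Big|\le c\Big(\frac{|X-Y|}{\rho}\Big)^\sigma\frac{v(X)}{\tilde v(X)}.
\]
\item[$(c)$] The gradient of $v$ has nontangential limits almost everywhere on $\partial E\cap B(w,r)$, and
\[
\int_{\partial E\cap B(w,r)}|\nabla v|^p\,d\Hm^{d}\approx r^{d-p}M(r)^p .
\]
\end{enumerate}
\end{lemma}

In the numbering of \cite{ALV}, part $(a)$ is (2.8) and (3.4), and part $(b)$ is Lemma 3.2. Part $(c)$ follows from (3.5), (3.8), (3.9), and is recorded in (5.25).

Suppose $v\ge0$ is continuous, and $\A$-harmonic where it is positive. Its Riesz measure $\nu\ge0$ is defined by $\int\ip{\A(\nabla v)}{\nabla\zeta}\,dx=-\int\zeta\,d\nu$ for test functions $\zeta$. If such functions converge locally uniformly, then their gradients converge almost everywhere and are locally bounded in $L^p$. Hence their Riesz measures converge weakly.

\begin{lemma}\label{riesz}
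Let $p>n-1$ and $\pi/2\le\alpha\le\pi$. Extend $u=u(\cdot,\alpha)$ by zero, and let $\nu$ be its Riesz measure. Then
\[
\max_{\bar B(w,r)}u^{p-1}\le c\,r^{p-n}\nu(B(w,2r))\qquad\text{for }w\notin K(\alpha),\ r>0,
\]
with $c$ independent of $\alpha$. As $\alpha\to\pi$ we have $\la(\alpha)\to\la(\pi)$, and $u(\cdot,\alpha)\to u(\cdot,\pi)$ locally uniformly in $\R^n$.
\end{lemma}

The inequality comes from \cite{KZ} and is stated in \cite[(2.7)]{ALV}. The constant is uniform because rays are uniformly $p$-fat when $p>n-1$. The convergence is shown along subsequences in \cite[section 3.2]{ALV}, and the limit is unique by Theorem \ref{old}.

\section{Proof of Theorem \ref{A}}\label{s3}

\subsection{The explicit solution}
In this subsection $f$ is only strictly convex, $C^1$, and homogeneous of degree $p$. Then $D$ is a strictly convex body with $C^1$ boundary. The origin lies on $\partial D$, with outer normal $-e_1$. So $h$ is $C^1$ off the origin, vanishes on the slit, and is positive in $K(\pi)$.

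Let $x\in K(\pi)$. Then $\eta=\nabla h(x)$ is the point of $\partial D$ with outer normal $x$. Hence $f(\eta)=\eta_1>0$ and $\nabla f(\eta)-e_1=sx$ for some $s>0$. Taking the inner product with $\eta$ gives $(p-1)\eta_1=sh(x)$. Therefore
\begin{equation}\label{key}
f(\nabla h)=h_{x_1},\qquad \A(\nabla h)=e_1+(p-1)\frac{h_{x_1}}{h}\,x\qquad\text{in }K(\pi).
\end{equation}
With $b=(\la_0-1)(p-1)$ it follows that
\[
\A(\nabla u_0)=\la_0^{p-1}\big(h^be_1+(p-1)h^{b-1}h_{x_1}\,x\big).
\]
If $g$ is continuous and homogeneous of degree $b-1$, then $\nabla\cdot(gx)=(n+b-1)g$ in the sense of distributions. Thus
\[
\nabla\cdot\A(\nabla u_0)=\la_0^{p-1}\big(pb+(p-1)(n-1)\big)h^{b-1}h_{x_1}=0,
\]
since $p(\la_0-1)=1-n$. Together with the uniqueness in Theorem \ref{old}, this proves part $(a)$.

\subsection{Behavior near the slit}
Now assume \eqref{f}. Write $x=(x_1,x')$, let $\ep=\tan(\pi-\alpha)$ be small, and put $u_\ep=u_0(e_1)\,u(\cdot,\alpha)$ and $\la=\la(\alpha)$. For $(t,y)\in\R\times\R^d$ define
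\[
v_\ep(t,y)=\ep^{-\theta}u_\ep(-1+\ep t,\ep y).
\]
This function vanishes on $\{|y|\le1-\ep t\}$ and is $\A$-harmonic elsewhere.

\begin{lemma}\label{inner}
We have
\begin{equation}\label{grad}
|\nabla u_\ep(x)|\le c|x'|^{\theta-1}\quad\text{for }x\in K(\alpha),\ |x_1+1|\le\tfrac14,\ |x'|\le\tfrac1{16}.
\end{equation}
As $\ep\to0$, $v_\ep(t,y)\to G(y)$ locally uniformly, and $\nabla v_\ep(0,y)\to(0,\nabla G(y))$ uniformly on $|y|=1$.
\end{lemma}

\begin{proof}
Push the Riesz measure of $u_\ep$ forward by $x\mapsto s=-x_1$. By homogeneity the result has the form $\mu_\ep s^{(\la-1)(p-1)+n-2}\,ds$ on $(0,\infty)$. The same holds for $u_0$ with a constant $\mu_0>0$, and $\mu_\ep\to\mu_0$ by weak convergence. Lemma \ref{riesz} with $w=x_1e_1$ and $r=|x'|$ now gives
\begin{equation}\label{upper}
u_\ep(x)\le c|x'|^\theta\qquad\text{for }|x_1+1|\le\tfrac12,\ |x'|\le\tfrac18.
\end{equation}
In this region $\partial K(\alpha)$ is uniformly smooth at scale $\ep$. So \eqref{grad} follows from the interior and boundary gradient estimates.

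For the same reasons, $v_\ep\le c|y|^\theta$ on compact sets, and $\nabla v_\ep$ is locally uniformly H\"older continuous up to the boundary. Let $v$ be a subsequential limit of $v_\ep$. Euler's identity for $u_\ep$ reads
\[
(1-\ep t)\,\partial_tv_\ep=\ep\big(\ip y{\nabla_yv_\ep}-\la v_\ep\big),
\]
so $v$ depends only on $y$. It vanishes for $|y|\le1$ and is $\nabla f_0$-harmonic for $|y|>1$. Since $(1-\theta)(p-1)=n-2$, the rescaling preserves Riesz mass per unit length along the axis. Hence the Riesz measure of $v$ in $\R^d$ has mass $\mu_0$.

Next we rescale $u_0$ in the same way. The substitution $\eta=\ep^{1/(p-1)}(\ep s,\zeta)$ in \eqref{h} gives
\[
\ep^{-p'}h(-1,\ep y)=\max\{\ip\zeta y-s:\ f(\ep s,\zeta)\le s\}\longrightarrow f_0^*(y).
\]
The convergence is locally uniform, because only pairs with $|\zeta|^p/c\le s\le|\zeta||y|$ compete. As $\theta=p'\la_0$, we get $\ep^{-\theta}u_0(-1+\ep t,\ep y)\to F(y)$. So $F$ is $\nabla f_0$-harmonic off the origin and has Riesz mass $\mu_0$. It is positive off the origin and homogeneous of degree $\theta$, so $\nabla F\ne0$ there.

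Suppose that $n\ge3$, and put $a=\limsup_{|y|\to\infty}v/F<\infty$. By comparison $v\le aF$, and $a>0$ since $v\not\equiv0$. Choose $y_j$ with $R_j=|y_j|\to\infty$ and $v(y_j)/F(y_j)\to a$. A subsequence of $R_j^{-\theta}v(R_j\,\cdot)$ converges locally uniformly to a function $v_\infty\le aF$ which touches $aF$ on the unit sphere.

At a point of contact the two gradients agree and are nonzero. Near such a point $aF-v_\infty$ solves a uniformly elliptic linear equation, so the contact set is open in $\R^d\setminus\{0\}$. Thus $v_\infty=aF$. This rescaling also preserves Riesz mass, so $a=1$.

Comparison on the annuli $1<|y|<R_j$ now yields $F-\max_{|y|\le1}F\le v\le F$. Thus $v$ has the properties that define $G$. Since $G$ is unique, the whole family converges.

If $n=2$, we apply the computation of Riesz masses separately to the restrictions of $u_\ep$ and $u_0$ to each side of the slit. It shows that on each half-line $\pm y>1$ the function $v$ is affine with the same slope as $F$. So again $v=G$.
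\end{proof}

\subsection{Proof of \eqref{limit}}
For an $\A$-harmonic function $u$ with $\nabla u\ne0$, the vector field
\[
T[u]=f(\nabla u)\,e_1-u_{x_1}\A(\nabla u)
\]
is divergence free. This applies to $u_\ep$ in $K(\alpha)$ by Euler's identity. On $\partial K(\alpha)\setminus\{0\}$ we have $\nabla u_\ep=|\nabla u_\ep|\mathbf n$, where $\mathbf n$ is the inner unit normal. Hence $\ip{T[u_\ep]}{\mathbf n}=-(p-1)f(\nabla u_\ep)\mathbf n_1$ there.

Apply the divergence theorem in $K(\alpha)\cap\{\rho<|x|<1\}$. The flux through the inner sphere is $O(\rho^{p(\la-\la_0)})$, which tends to zero with $\rho$ since $\la>\la_0$. We obtain
\begin{equation}\label{rellich}
-\int_{\Sp^{n-1}\cap K(\alpha)}\ip{T[u_\ep]}x\,d\Hm^d=(p-1)\int_{\partial K(\alpha)\cap B(0,1)}f(\nabla u_\ep)\,\mathbf n_1\,d\Hm^d.
\end{equation}

By \eqref{key}, $T[u_0]=-(p-1)\la_0^p\,h^{-n}h_{x_1}^2\,x$. Away from the slit, $\nabla u_\ep\to\nabla u_0$ locally uniformly. Near $-e_1$, \eqref{grad} gives $|T[u_\ep]|\le c|x'|^{p(\theta-1)}$. This bound is integrable on the sphere because
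\[
p(\theta-1)+d=\theta>0.
\]
By dominated convergence, the left side of \eqref{rellich} tends to the finite positive number
\[
(p-1)\la_0^p\int_{\Sp^{n-1}}h^{-n}h_{x_1}^2\,d\Hm^d .
\]

On the right side use the parametrization $x=(-s,s\ep y)$, with $|y|=1$ and $0<s<s_0=\cos(\pi-\alpha)$. Then
\[
\mathbf n_1\,d\Hm^d=\ep^ds^{d-1}ds\,d\Hm^{d-1}(y),\qquad \nabla u_\ep(x)=s^{\la-1}\ep^{\theta-1}\nabla v_\ep(0,y).
\]
So the right side of \eqref{rellich} equals
\[
(p-1)\frac{s_0^{p(\la-\la_0)}}{p(\la-\la_0)}\,\ep^\theta\int_{\Sp^{n-2}}f(\nabla v_\ep(0,y))\,d\Hm^{d-1}(y).
\]
By Lemma \ref{inner} the last integral tends to $\int_{\Sp^{n-2}}f_0(\nabla G)\,d\Hm^{d-1}$, which is positive by Hopf's lemma. Since $\ep/(\pi-\alpha)\to1$, this proves \eqref{limit}.

\subsection{Proof of \eqref{beta}}
Let $f=|\eta|^p$, and let $\omega$ be the volume of the unit ball of $\R^d$. Then $f_0^*(y)=(p-1)(|y|/p)^{p'}$, and $G=(p-1)^{\la_0}p^{-\theta}(|y|^\theta-1)$ for $|y|\ge1$. So the numerator in \eqref{limit} is
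\[
d\,\omega\,\theta^p(p-1)^{p-d}p^{-p\theta}.
\]

The integral in the denominator is the flux of a radial field which is homogeneous of degree $1-n$. We may therefore compute it on the surface $\{h=1\}$. This surface is a graph over $x'\in\R^d$, and the flux becomes $\int_{\R^d}h_{x_1}\,dx'$. On the surface put $\tau=h_{x_1}/|\nabla h|\in(0,1]$. By \eqref{key},
\[
h_{x_1}=\tau^{p'},\qquad |x'|=p'\,\tau^{1-p'}\sqrt{1-\tau^2}.
\]
Integration over the level sets of $h_{x_1}$ gives
\[
\int_{\R^d}h_{x_1}\,dx'=\omega\,(p')^n\int_0^1\tau^{\theta-1}(1-\tau^2)^{d/2}\,d\tau=\tfrac12\,\omega\,(p')^n\,\mathrm B\big(\tfrac\theta2,\tfrac{n+1}2\big).
\]
Inserting these values in \eqref{limit} and using $\theta=p'\la_0$, we obtain \eqref{beta}. This completes the proof of Theorem \ref{A}.\qed

\section{Tangent cones and the growth of $U$}\label{s4}

In this section and the next, $1<p<\infty$ is arbitrary. We extend $U$ by zero to $E$ and put
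\[
M(X,r)=\max_{\bar B(X,r)}U .
\]
For $A\subset\partial E$, let $N(A)$ be the set of all outer unit normals of $E$ at points of $A$. Then $\kappa(A)=\Hm^d(N(A))$ is the Gauss curvature measure of $E$. It is weakly continuous under Hausdorff convergence of convex bodies \cite[chapter 4]{Sc}.

\begin{definition}
Fix the data and $R,\Lambda\ge1$. Let $\F$ be the class of triples $(f,E,U)$ with the following properties. The function $f$ satisfies \eqref{f}. The set $E$ is a convex body with $\bar B(0,1)\subset E\subset\bar B(0,R)$. The function $U$ is continuous, zero on $E$, and positive and $\A$-harmonic off $E$, with $M(0,2R)=1$. Finally,
\begin{equation}\label{H}
\Lambda^{-1}\le\frac{\kappa(\partial E\cap B(w,r))}{r^{d-p}M(w,r)^p}\le\Lambda\qquad\text{for }w\in\partial E,\ 0<r\le1 .
\end{equation}
\end{definition}

From now on $c$ may also depend on $R$ and $\Lambda$. By Lemma \ref{bdry}$(a)$ and Harnack's inequality,
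\begin{equation}\label{dbl}
M(w,2r)\le cM(w,r),\qquad M(w,1)\approx1,\qquad U\approx1\text{ on }\partial B(0,3R),
\end{equation}
for all $w\in\partial E$ and $r>0$. These estimates do not use \eqref{H}.

\begin{lemma}\label{class}
Under the hypotheses of Theorem \ref{B}$(a)$, and after a translation, a dilation, and multiplication of $U$ by a constant, $(f,E,U)\in\F$. Here $\Lambda$ depends only on the data, $R$, and $\sup\Theta/\inf\Theta$. Moreover, $\F$ is sequentially compact.
\end{lemma}

\begin{proof}
The directions which are normal to $E$ at more than one point form an $\Hm^d$-null set, since the support function of $E$ is not differentiable there. By \eqref{mink}, their preimage under $\mathbf g$ carries no mass for the measure $f(\nabla U)\,d\Hm^d$. Hence
\begin{equation}\label{pull}
\int_Af(\nabla U)\,d\Hm^d=\int_{N(A)}\Theta\,d\Hm^d
\end{equation}
for relatively open $A\subset\partial E$. After normalization, Lemma \ref{bdry}$(c)$ and \eqref{dbl} show that the total mass is comparable to one. So $\Theta$ is comparable to one, and \eqref{H} follows from \eqref{pull} and Lemma \ref{bdry}$(c)$.

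Given a sequence in $\F$, pass to a subsequence along which $f_j$ converges in $C^2_{\rm loc}(\R^n\setminus\{0\})$, $E_j$ converges in the Hausdorff metric, and $U_j$ converges locally uniformly. The last is possible by Lemma \ref{bdry}$(a)$. By the interior estimates, the limit of $U_j$ is a positive solution off the limit body. Condition \eqref{H} passes to the limit by the weak continuity of $\kappa$ and the continuity of $M$.
\end{proof}

The first assertion of the next lemma is proved as in \cite[section 3.1]{ALV}. The lower bound for $\la$ also follows from Theorem \ref{old}, applied in $k+1$ variables, but we give a direct argument.

\begin{lemma}\label{cone}
Let $\Gamma\ne\R^n$ be a closed convex cone with vertex $0$ and nonempty interior. Let $d-k$ be the dimension of the largest subspace contained in $\Gamma$. Suppose $V$ is continuous, zero on $\Gamma$, and positive and $\A$-harmonic off $\Gamma$. Then $V$ is unique up to a constant factor and homogeneous of some degree $\la>0$. If $k=0$, then $\la=1$. If $k\ge1$, then
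\begin{equation}\label{gap}
k+(\la-1)p>0.
\end{equation}
\end{lemma}

\begin{proof}
Letting $\rho\to\infty$ in Lemma \ref{bdry}$(b)$ gives uniqueness. Hence $V(tX)$ is a multiple of $V(X)$ for each $t>0$, and so $V$ is homogeneous. The degree is positive because $V$ is continuous at $0$. If $k=0$, then $\Gamma$ is a half-space and $V$ is linear outside it.

Let $k\ge1$ and write $\Gamma=\Gamma_0\times\R^{d-k}$ with $\Gamma_0\subset\R^{k+1}$. For $e\in\{0\}\times\R^{d-k}$, uniqueness gives $V(\cdot+e)=aV$ for some $a$. By homogeneity $V(X+e/t)=aV(X)$ for all $t>0$, so $a=1$.

Let $I(r)$ be the integral of $|\nabla V|^p$ over the points $(X',X'')\in\partial\Gamma_0\times\R^{d-k}$ with $|X'|<r$ and $|X''|<1$. By homogeneity and the invariance just proved, $I(r)=r^{k+(\la-1)p}I(1)$. By Lemma \ref{bdry}$(c)$, $0<I(1)<\infty$. Since $\{0\}\times\R^{d-k}$ is $\Hm^d$-null, $I(r)\to0$ as $r\to0$. This proves \eqref{gap}.
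\end{proof}

The tangent cone of $E$ at $w\in\partial E$ is the closure of $\bigcup_{t>0}t(E-w)$.

\begin{lemma}\label{blow}
Suppose that $(f_j,E_j,U_j)\to(f,E,U)$ in $\F$, that $z_j\in\partial E_j$ tends to $w$, and that $r_j\to0$. Let $\Gamma$ be the tangent cone of $E$ at $w$. Along a subsequence,
\[
\frac{E_j-z_j}{r_j}\to E_\infty,\qquad \frac{U_j(z_j+r_j\,\cdot)}{M_j(z_j,r_j)}\to U_\infty
\]
locally uniformly. Here $E_\infty$ is closed and convex, $0\in\partial E_\infty$, and $\Gamma\subset E_\infty$. The function $U_\infty$ is zero on $E_\infty$, positive and $\A$-harmonic off $E_\infty$, and has maximum one on $\bar B(0,1)$. If $(E_j,z_j)=(E,w)$ for all $j$, or if $\Gamma$ is a half-space, then $E_\infty=\Gamma$.
\end{lemma}

\begin{proof}
The convergence and the properties of $U_\infty$ follow from \eqref{dbl}, Lemma \ref{bdry}$(a)$, and the interior estimates. If $w+se$ is an interior point of $E$ for some $s>0$, then $z_j+se\in E_j$ for large $j$. By convexity $z_j+r_je\in E_j$, so $e\in E_\infty$. Such vectors $e$ are dense in $\Gamma$, so $\Gamma\subset E_\infty$. The last assertion follows from the definition of $\Gamma$ in the first case, and from $0\in\partial E_\infty$ in the second.
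\end{proof}

In particular, a function $V$ as in Lemma \ref{cone} exists for the tangent cone at each $w\in\partial E$. We denote its degree by $\la_w$. The next lemma says that no point near $w$ is essentially more singular than $w$.

\begin{lemma}\label{growth}
Let $(f,E,U)\in\F$ and $w\in\partial E$. Then
\begin{equation}\label{ratio}
\lim_{r\to0}\frac{M(w,Lr)}{M(w,r)}=L^{\la_w}\qquad\text{for each }L>0.
\end{equation}
If $0<\beta_1<\la_w<\beta_2$, there are $A,r_0>0$ such that, for $0<s\le r\le1$ and $z\in\partial E\cap B(w,r_0)$,
\begin{equation}\label{two}
M(z,r)\le Ar^{\beta_1},\qquad M(w,r)\le A(r/s)^{\beta_2}M(w,s).
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{cone} and \ref{blow} give \eqref{ratio}. The second inequality in \eqref{two} follows by iterating \eqref{ratio} with $L=2$.

For the first, let $z_j\in\partial E$ tend to $w$, let $r_j\to0$, and let $U_\infty$ be a limit as in Lemma \ref{blow}. Let $v$ be the $\A$-harmonic function in $B(0,1)\setminus\Gamma$ with boundary values $U_\infty$. Since $\Gamma\subset E_\infty$, the function $v$ vanishes on $\partial\Gamma\cap B(0,1)$, and comparison gives $U_\infty\le v\le1$. By Lemma \ref{bdry}$(b)$ applied to $v$ and $V$, we have $v(X)\le C_1|X|^{\la_w}$, with $C_1$ depending only on $f$ and $\Gamma$. Consequently
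\[
\limsup_{z\to w,\ r\to0}\frac{M(z,\de r)}{M(z,r)}\le C_1\de^{\la_w}\qquad\text{for each }\de\in(0,1).
\]
Fix $\de$ with $C_1\de^{\la_w}<\de^{\beta_1}$. Then $M(z,\de r)\le\de^{\beta_1}M(z,r)$ whenever $r$ and $|z-w|$ are small enough. Iteration finishes the proof.
\end{proof}

We shall transfer growth from one boundary point to another by a homothety.

\begin{lemma}\label{homo}
If $z,w\in\partial E$ and $\de,r\in(0,1]$, then
\[
M(z+\de(w-z),\de r)\le c\,M(z,\de)\,M(w,r).
\]
\end{lemma}

\begin{proof}
The map $H(X)=z+\de(X-z)$ sends $E$ into $E$. So $U\circ H$ vanishes on the set $H^{-1}(E)\supset E$, and it is $\A$-harmonic off that set. On $\partial B(0,3R)$, \eqref{dbl} gives
\[
U\circ H\le M(z,4R\de)\le cM(z,\de)\,U.
\]
By comparison in $B(0,3R)\setminus H^{-1}(E)$, we have $U\circ H\le cM(z,\de)U$ in all of $B(0,3R)$. Now take the maximum over $\bar B(w,r)$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s5}

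\subsection{The Monge--Amp\`ere measure of a section}
Let $(f,E,U)\in\F$ and $w\in\partial E$. The class $\F$ is invariant under rotations, so we may assume that $w=-|w|e_n$. We write $B'(x,r)$ for balls in $\R^d$. Over $B'(0,1/2)$ the lower part of $\partial E$ is the graph of a convex function $\phi$, with Lipschitz constant at most $c$. Put
\[
\hat x=(x,\phi(x)),\qquad W(x,r)=\frac{M(\hat x,r)}r,\qquad \tau(A)=|\partial\phi(A)|,
\]
where $\partial\phi$ is the subdifferential. Thus $\hat 0=w$, and $\tau$ is the Monge--Amp\`ere measure of $\phi$.

Since the slopes of $\phi$ are bounded, $\tau(A)$ is comparable to the measure $\kappa$ of the graph over $A$. So \eqref{H} and \eqref{dbl} give $\tau(B'(x,r))\approx r^dW(x,r)^p$ for $|x|<1/4$ and $r\le1/4$. Integrating in $x$ and using Fubini's theorem, we find that
\begin{equation}\label{avg}
\tau(A)\le c\int_{A+B'(0,r)}W(x,r)^p\,dx,\qquad \int_AW(x,r)^p\,dx\le c\,\tau(A+B'(0,r))
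\end{equation}
for Borel sets $A\subset\Omega:=B'(0,1/8)$ and $r\le1/8$.

A \emph{section} is a nonempty set $S=\{x\in\Omega:\phi(x)<\ell(x)\}$, with $\ell$ affine and $\bar S\subset\Omega$. Let $x_0$ be its centroid and $b=\operatorname{dist}(x_0,\partial S)$. Dilations such as $\frac12S$ are taken about $x_0$. As for any bounded open convex set,
\begin{equation}\label{centroid}
x_0-\frac{x-x_0}{d}\in S\qquad\text{whenever }x\in S.
\end{equation}

Put $t=(\ell-\phi)(x_0)$. The concavity of $\ell-\phi$ and \eqref{centroid} give $\ell-\phi\le(d+1)t$ in $S$. Since $\nabla\ell\in\partial\phi(S)$, the function $\ell-\phi$ has Lipschitz constant at most $c$, and so $t\le cb$. It follows that
\begin{equation}\label{chord}
|(1-\de)\hat z+\de\hat x-\hat y|\le cb\qquad\text{if }z,x\in S,\ \de\in[0,1],\ y=(1-\de)z+\de x.
\end{equation}
Indeed, the left side equals $(1-\de)\phi(z)+\de\phi(x)-\phi(y)$, which is at most $(\ell-\phi)(y)$.

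The next lemma is modeled on \cite[Lemmas 6.8, 6.13]{J}; see also \cite[Lemmas 5.7, 5.8]{ALV}. The new feature is that the loss in part $(b)$ is governed by the \emph{difference} of two growth exponents.

\begin{lemma}\label{sec}
Let $S$ be a section, with $x_0$ and $b$ as above.
\begin{enumerate}
\item[$(a)$] $W(x_0,r)\le cW(x,r)$ for $x\in S$ and $b\le r\le1$.
\item[$(b)$] Let $0<\beta_1\le\beta_2\le\beta_1+\frac1{2p}$. Suppose that, for $z\in S$ and $0<s\le r\le1$,
\begin{equation}\label{hyp}
M(\hat z,r)\le Ar^{\beta_1},\qquad M(\hat x_0,r)\le A(r/s)^{\beta_2}M(\hat x_0,s).
\end{equation}
Then $\tau(S)\le C|S|\,W(x_0,b)^p$, where $C$ depends only on $A$, $\beta_2$, the data, $R$, and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ By \eqref{centroid}, $x_0=(1-\de)z+\de x$ with $z\in S$ and $\de=1/(d+1)$. By \eqref{chord},
\[
\bar B(\hat x_0,r)\subset\bar B(\hat z+\de(\hat x-\hat z),c_1r).
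\]
If $c_1r\le\de$, then Lemma \ref{homo} and \eqref{dbl} give $M(\hat x_0,r)\le cM(\hat x,c_1r/\de)\le cM(\hat x,r)$. For larger $r$ both sides are comparable to one.

$(b)$ Put $S^+=S+B'(0,b)$. This set is convex and contained in $2S$. We claim that for $0<\de<1$,
\begin{equation}\label{layer}
M(\hat x,b)\le C\de^{\beta_1-\beta_2}M(\hat x_0,b)\qquad\text{if }x\in(1-\de)S^+ .
\end{equation}
Such an $x$ lies within distance $b$ of a point $y=(1-\de)z+\de x_0$ with $z\in S$. By \eqref{chord},
\[
\bar B(\hat x,b)\subset\bar B(\hat z+\de(\hat x_0-\hat z),c_2b),
\]
with $c_2\ge1$. If $c_2b\le\de$, then Lemma \ref{homo} and \eqref{hyp} give
\[
M(\hat x,b)\le cM(\hat z,\de)\,M(\hat x_0,c_2b/\de)\le C\de^{\beta_1-\beta_2}M(\hat x_0,b).
\]
If $c_2b>\de$, we use \eqref{dbl} and \eqref{hyp} instead. They give $M(\hat x,b)\le cM(\hat y,b)\le Cb^{\beta_1}$ and $M(\hat x_0,b)\ge b^{\beta_2}/C$. Since $b^{\beta_1-\beta_2}\le C\de^{\beta_1-\beta_2}$, the claim holds in this case as well.

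By \eqref{layer}, $W(x,b)^p\le C\de^{-1/2}W(x_0,b)^p$ on $(1-\de)S^+$. Also $|S^+\setminus(1-\de)S^+|\le d\,\de\,|S^+|$. Summing over $\de=2^{-j}$ and using \eqref{avg}, we get
\[
\tau(S)\le c\int_{S^+}W(x,b)^p\,dx\le C|S^+|\,W(x_0,b)^p\le C|S|\,W(x_0,b)^p.\qedhere
\]
\end{proof}

\subsection{Absence of singular points}
The following proposition is the main step. The centered sections in its proof were introduced by Caffarelli \cite{C3}.

\begin{proposition}\label{C1}
If $(f,E,U)\in\F$, then every tangent cone of $E$ is a half-space.
\end{proposition}

\begin{proof}
Suppose that some boundary point lies on two distinct support planes. Their intersection with $E$ is a nonempty compact face of $E$. Let $w$ be an extreme point of this face. Then $w$ is an extreme point of $E$, and it lies on both planes.

Choose coordinates at $w$ as above. The set $\partial\phi(0)$ has dimension $k\ge1$. Take $\xi_0$ in its relative interior and put $\psi(x)=\phi(x)-\phi(0)-\ip{\xi_0}x$. The functions $\psi$ and $\phi$ have the same sections and the same Monge--Amp\`ere measure. After a rotation of $\R^d$, write $x=(x',x'')\in\R^k\times\R^{d-k}$, in such a way that $\partial\psi(0)$ is a neighborhood of $0$ in $\R^k\times\{0\}$. Let $\psi_0(x')$ be the support function of $\partial\psi(0)$. Then
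\begin{equation}\label{tang}
\psi(x)\ge\psi_0(x')\ge|x'|/C,\qquad \psi(x)=\psi_0(x')+o(|x|)\quad\text{as }x\to0 .
\end{equation}
The largest subspace in the tangent cone at $w$ has dimension $d-k$, so \eqref{gap} holds for $\la=\la_w$.

In this proof $C$ may depend on $f,E,U,w$, but not on the parameters $t$ and $L$ below. We write $B^k(r)$ and $B^{d-k}(r)$ for the balls of radius $r$ about $0$ in the two factors. If $k=d$, the second factor is a point and is given measure one.

\smallskip
\emph{Step 1: sections centered at $0$.}
For $t>0$ the function
\[
q\mapsto\int_\Omega\big(t+\ip qx-\psi(x)\big)_+\,dx
\]
tends to infinity with $|q|$. It is differentiable, because the set $\{\psi=t+\ip qx\}$ meets each ray from $0$ at most once. At a minimum point $q$, its gradient vanishes. This says that the convex set
\[
S=S_t=\{x\in\Omega:\ \psi(x)<t+\ip qx\}
\]
has centroid $0$. In particular $-S/d\subset S$. Since $\psi\ge0$, we have $\ip qx>-t$ on $S$, and therefore $\ip qx<dt$ on $S$. Hence
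\begin{equation}\label{height}
0\le\psi\le(d+1)t\qquad\text{on }S.
\end{equation}

The sets $S_t$ shrink to $\{0\}$ as $t\to0$. Otherwise \eqref{height} would give a point $x\ne0$ with $\psi(x)=\psi(-x/d)=0$. Then $w$ would be interior to a segment in $\partial E$, contrary to its choice. So $S$ is a section when $t$ is small.

\smallskip
\emph{Step 2: the shape of $S$.}
Suppose $x\in\Omega$ and $\psi(\pm x)<t$. Then one of the points $\pm x$ lies in $S$, and so $x/d\in S$. Since $\psi$ is Lipschitz, it follows that $B'(0,t/C)\subset S$. On the other hand, \eqref{tang} and \eqref{height} give $|x'|\le Ct$ on $S$. Thus $t/C\le b\le Ct$.

Let $Y=\{x'':(0,x'')\in S\}$. Fix a large number $L$. In the rest of the proof $t$ is small, depending on $L$. Since $\psi(0,x'')=o(|x''|)$, the observation at the start of this step gives
\begin{equation}\label{wide}
B^{d-k}(8Lt)\subset Y .
\end{equation}
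If $(x',x'')\in S$, then $(-x'/C,0)\in S$. The segment joining these two points passes through $(0,x''/(C+1))$. Hence $S\subset B^k(Ct)\times CY$, and
\begin{equation}\label{vol}
|S|\le Ct^k|Y| .
\end{equation}

\smallskip
\emph{Step 3: widening $S$ adds little mass.}
Let $Q=B^k(2Lt)\times\frac14Y$. We claim that
\begin{equation}\label{geom}
\tau(Q)\le C\,\tau(S).
\end{equation}
Let $x\in Q$ and $(\xi',\xi'')\in\partial\psi(x)$. Then $|\xi'|\le C$. For $y\in\frac14Y$ we have $2x''+2y\in Y$. By convexity, \eqref{tang}, and \eqref{height},
\begin{align*}
\ip{\xi''}y&\le\psi(x',x''+y)-\psi(x',x'')\\
&\le\tfrac12\psi(2x',0)+\tfrac12\psi(0,2x''+2y)-\psi_0(x')\\
&\le o(Lt)+(d+1)t\le Ct .
\end{align*}
Thus $\xi''\in CtY^\circ$, where $Y^\circ$ is the polar body of $Y$. Since $-Y/d\subset Y$, John's theorem gives $|Y^\circ|\le C/|Y|$. Therefore
\[
\tau(Q)\le C\,t^{d-k}/|Y|.
\]

In the other direction, $\psi-t-\ip q\cdot$ vanishes on $\partial S$ and equals $-t$ at $0$. So $\partial\psi(S)$ contains the interior of $q+tS^\circ$. By John's theorem and \eqref{vol},
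\[
\tau(S)\ge\frac{t^d}{C|S|}\ge\frac{t^{d-k}}{C|Y|}.
\]
This proves \eqref{geom}.

\smallskip
\emph{Step 4: the contradiction.}
Fix $0<\beta_1<\la_w<\beta_2$ with $\beta_2-\beta_1\le1/(2p)$. The set $S$ shrinks to its centroid $0$, so Lemma \ref{growth} shows that \eqref{hyp} holds with $A$ independent of $t$. By Lemma \ref{sec}$(b)$, \eqref{vol}, and the comparability of $b$ and $t$,
\begin{equation}\label{up}
\tau(S)\le Ct^k|Y|\,W(0,t)^p.
\end{equation}

Next let $P=B^k(Lt)\times\frac18Y$. By \eqref{wide}, $P+B'(0,Lt)\subset Q$. Since $L$ is large, $Lt\ge b$. For $x\in P$, \eqref{dbl} and Lemma \ref{sec}$(a)$ give
\[
W(0,Lt)\le cW((0,x''),Lt)\le cW(x,Lt).
\]
So \eqref{avg} yields
\begin{equation}\label{low}
(Lt)^k|Y|\,W(0,Lt)^p\le C\,\tau(Q).
\end{equation}
Combining \eqref{low}, \eqref{geom}, and \eqref{up}, we obtain
\[
L^{k-p}M(w,Lt)^p\le C\,M(w,t)^p .
\]
Let $t\to0$. By \eqref{ratio}, $L^{k+(\la_w-1)p}\le C$. Since $C$ does not depend on $L$, this contradicts \eqref{gap}.
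\end{proof}

\subsection{Doubling and strict convexity}

\begin{proposition}\label{double}
For every member of $\F$ and every section $S$, we have $\tau(S)\le c\,\tau(\frac12S)$.
\end{proposition}

\begin{proof}
By Proposition \ref{C1} and the compactness of $\F$, every limit $E_\infty$ in Lemma \ref{blow} is a half-space. So $U_\infty$ is homogeneous of degree one. It follows that
\[
\frac{M(z,r/2)}{M(z,r)}\to\frac12\qquad\text{as }r\to0,
\]
uniformly over $\F$ and over $z\in\partial E$. By iteration and \eqref{dbl}, \eqref{hyp} holds for every section with $\beta_1=1-\frac1{4p}$, $\beta_2=1+\frac1{4p}$, and $A=c$.

Now $\frac14S+B'(0,b/4)\subset\frac12S$. Using both parts of Lemma \ref{sec}, together with \eqref{dbl} and \eqref{avg}, we conclude that
\[
\tau(S)\le c|S|\,W(x_0,b)^p\le c\int_{\frac14S}W(x,b/4)^p\,dx\le c\,\tau(\tfrac12S).\qedhere
\]
\end{proof}

We now use the following theorem of Caffarelli \cite{C2}. See also \cite{GH}, and \cite[(5.12)--(5.18)]{ALV} for its use in the present setting.

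\begin{lemma}\label{caff}
Let $\phi$ be convex and Lipschitz in a ball $\Omega$. Suppose its Monge--Amp\`ere measure satisfies $\tau(S)\le C_0\,\tau(\frac12S)$ for all sections $S$ with $\bar S\subset\Omega$.
\begin{enumerate}
\item[$(a)$] The set where $\phi$ agrees with a supporting affine function either is a single point or has no extreme point in $\Omega$.
\item[$(b)$] If $\phi$ is strictly convex, then $\phi\in C^{1,\ep}_{\rm loc}(\Omega)$ with $\ep=\ep(d,C_0)>0$. The local norms are controlled by $d$, $C_0$, the Lipschitz constant, and the modulus of strict convexity.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{B}$(a)$]
By Lemma \ref{class} it suffices to treat members of $\F$. Suppose that a support plane meets $E$ in more than one point. Choose coordinates at an extreme point $w$ of this face. The corresponding contact set of $\phi$ is not a single point, and it has $0$ as an extreme point. This contradicts Proposition \ref{double} and Lemma \ref{caff}$(a)$.

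So every body in $\F$ is strictly convex. Since $\F$ is compact, the modulus of strict convexity is uniform over $\F$. Lemma \ref{caff}$(b)$ now gives the $C^{1,\ep}$ estimate with the stated dependence.
\end{proof}

\subsection{Higher regularity}
The remaining argument is the one used in \cite{J,CNSXYZ,ALV}.

\begin{proof}[Proof of Theorem \ref{B}$(b)$]
By part $(a)$ and \cite{Li}, $\nabla U$ is H\"older continuous up to $\partial E$. The complement of $E$ contains a tangent ball at each boundary point, so $\nabla U\ne0$ on $\partial E$ by Hopf's lemma. By \eqref{pull}, $\phi$ is a strictly convex Alexandrov solution of
\begin{equation}\label{MA}
\det D^2\phi(x)=\big(1+|\nabla\phi(x)|^2\big)^{\frac{n+1}2}\,\frac{f(\nabla U(\hat x))}{\Theta(\mathbf g(\hat x))}.
\end{equation}
The right side is positive and H\"older continuous. By \cite{C1}, $D^2\phi$ is then locally H\"older continuous with the same exponent, and it is positive definite.

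Near $\partial E$, the equation \eqref{nondiv} for $U$ is uniformly elliptic with H\"older coefficients. By Schauder theory \cite[chapter 6]{GT}, $U$ is $C^2$ up to $\partial E$. The right side of \eqref{MA} is therefore in $C^{0,\gamma}$, and \cite{C1} gives $\phi\in C^{2,\gamma}$. This settles the case $m=0$.

Suppose that $\partial E\in C^{j+1,\gamma}$ for some $j$ with $1\le j\le m$. Since $f\in C^{j+1,\gamma}$, Schauder theory for \eqref{nondiv} gives $U\in C^{j+1,\gamma}$ up to $\partial E$. The right side of \eqref{MA} is then in $C^{j,\gamma}$. Differentiating \eqref{MA} and applying Schauder theory again, we get $\phi\in C^{j+2,\gamma}$. By induction, $\partial E\in C^{m+2,\gamma}$.
\end{proof}

\section{Closing remarks}\label{s6}

Proposition \ref{double} does not conflict with the example in \cite[section 6]{ALV}. That body has vertices, so it does not satisfy \eqref{H}. For a general convex body, our argument controls only small sections centered at a fixed extreme point, and the constants depend on that point. The proof of Proposition \ref{C1} needs nothing more. The uniform bounds in Theorem \ref{B}$(a)$ are then recovered by compactness, so they are not effective.

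It is asked in \cite[section 6]{ALV} whether the conditions \eqref{f}$(b),(c)$ can be relaxed. Theorem \ref{A}$(a)$ shows that neither is needed for the existence of a solution of degree $1-(n-1)/p$ in $K(\pi)$. We have kept both for uniqueness, for \eqref{limit}, and for Theorem \ref{B}, since these rely on the boundary estimates quoted above. We also have no analogue of \eqref{h} for the solution of negative degree constructed in \cite{ALV}.

\end{document}
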